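\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathrm L}
\newcommand{\Lq}{\mathrm L^{\mathrm q}}
\newcommand{\Ls}{\mathrm L^{\mathrm s}}
\newcommand{\KK}{\mathrm K}
\newcommand{\HH}{\mathrm H}
\newcommand{\sll}{\mathrm{sl}_1}
\newcommand{\Sl}{\mathrm{Sl}_1}
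\newcommand{\gtop}{\mathrm{g/top}}
\newcommand{\GTop}{\mathrm{G/Top}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\tC}{\mathrm{tC}_2}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\kr}{\mathrm{kr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\CAlgnu}{\mathrm{CAlg}^{\mathrm{nu}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{On the homotopy type of the Whitney sum spectrum of G/Top}
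\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum underlying the Whitney sum infinite loop structure of $\GTop$. Localised at $2$, it is the sum of the Eilenberg--Mac Lane spectra $\HH\Z_{(2)}[4i]$ and the double desuspension of the units of the L-theory of the complex numbers. We deduce that the $2$-local surgery class in an even degree $n$ can be chosen to be an infinite loop map precisely if $n\not\equiv 6$ modulo $8$. Along the way we prove that the surgery obstruction identifies $\GTop$ with the units of quadratic L-theory as an $\E_\infty$-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines $\GTop$ as an infinite loop space under Whitney sum. Away from $2$ the answer has been known since the 1970s, so our real subject is the prime $2$. We first describe the result, then its consequences for the characteristic classes of surgery theory, and then the link with L-theory through which both are proved.

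\subsection{The splitting}
The space $\GTop$ is the fibre of the map $\mathrm{BTop}\to\mathrm{BG}$ from stable euclidean bundles to stable spherical fibrations. It classifies degree one normal maps, and its delooping receives the obstruction to reducing a spherical fibration to a bundle. The surgery obstruction gives an equivalence of spaces $\GTop\simeq\Omega^\infty_0\Lq(\Z)$, and Hebestreit, Land and Nikolaus \cite{HLN} showed that the spectrum on the right splits as
\[\Lq(\Z)\simeq \LL(\R)\oplus(\LL(\R)/2)[-2].\]

As they stress, this does not describe the infinite loop structure that $\GTop$ inherits from its definition. Whitney sum makes $\mathrm{BTop}\to\mathrm{BG}$ an infinite loop map \cite{BV}, and so defines a fibre sequence of spectra
\[\gtop\longrightarrow\mathrm{btop}\longrightarrow\mathrm{bg}.\]
It is the spectrum $\gtop$ that accounts for products and transfers of normal maps. By work of Sullivan and of Madsen, Snaith and Tornehave \cite{MST}, $\gtop[\frac12]$ is the spectrum $\sll\mathrm{KO}[\frac12]$ of special units of real K-theory. At $2$ the situation was studied by Madsen by means of homology operations: the second delooping of $\GTop$ is still a product of Eilenberg--Mac Lane spaces, but the third is not; see \cite{Madsen} and \cite[Chapter 7]{MM}. As far as we know, the $2$-local spectrum has remained undetermined.

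Let $\LL(\bC)$ be the L-spectrum of the complex numbers with the trivial involution. It is an $\E_\infty$-ring with homotopy ring $\F_2[x^{\pm1}]$, where $x$ is the image of the generator of $\LL_*(\R)=\Z[x^{\pm1}]$ in degree $4$.

\begin{introthm}\label{thmA}
There is an equivalence of spectra
\[\gtop_{(2)}\simeq\bigoplus_{i\geq1}\HH\Z_{(2)}[4i]\ \oplus\ \sll\LL(\bC)[-2].\]
Integrally, $\gtop\simeq\cX\oplus\sll\LL(\bC)[-2]$, where $\cX$ is the pullback
\[\begin{tikzcd}
\cX\ar[r]\ar[d]&\sll\LL(\R)[\tfrac12]\ar[d,"8x^i\mapsto1"]\\
\bigoplus_{i\geq1}\HH\Z_{(2)}[4i]\ar[r]&\bigoplus_{i\geq1}\HH\Q[4i].
\end{tikzcd}\]
\end{introthm}

We add three remarks on the statement.
\begin{enumerate}
\item All terms can be expressed through topological K-theory. As $\E_\infty$-rings, $\LL(\R)[\frac12]$ is $\mathrm{KO}[\frac12]$ by \cite{LN}, and $\LL(\bC)$ is the Tate construction of complex conjugation on $\ku$ by \cite[Theorem C]{LNS}.
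\item By the theorem and \cite{AP}, $\cX$ is equivalent to $\tau_{\geq1}\LL(\R)$ after localisation at any one prime. Prime by prime, the Whitney sum spectrum therefore arises from the splitting of \cite{HLN} by replacing the second summand $\LL(\R)/2\simeq\LL(\bC)$ with its units.
\item At $2$, the infinite loop space $\mathrm{BSTop}$ is consequently the fibre of an infinite loop map from $\mathrm{BSG}$ to $\prod_{i\geq1}\KK(\Z_{(2)},4i+1)\times\Omega\Sl\LL(\bC)$.
\end{enumerate}

\subsection{The surgery classes}
Let $n\geq2$ be even. By a \emph{surgery class} of degree $n$ we mean a class in $\HH^n(\GTop;\Lq_n(\Z)_{(2)})$ that evaluates on $\pi_n(\GTop)$ to the surgery obstruction. Such classes are the ingredients of the $2$-local formulae for surgery obstructions of closed manifolds \cite{MM,TW}. We determine how often they can be delooped.

\begin{introthm}\label{thmB}
If $n\not\equiv6\pmod 8$, there is a surgery class of degree $n$ that is an infinite loop map for the Whitney sum. If $n\equiv6\pmod8$, there is one that is a double loop map, but none that is a triple loop map.
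\end{introthm}

Equivalently, the $2$-local Postnikov invariant attaching $\pi_n(\gtop)$ is non-zero exactly for $n\equiv6\pmod8$. That obstructions appear at the third delooping is Madsen's discovery. The point of the theorem is that in the remaining degrees none appears at any stage. For example, the components of $\frac18\log\mathcal L$, where $\mathcal L$ is the Hirzebruch class of the universal bundle over $\GTop$, lift to $\Z_{(2)}$-valued classes that commute with the transfers of all finite coverings.

\subsection{The Whitney sum and quadratic L-theory}
The tensor product of forms makes $\Lq(\Z)$ a non-unital $\E_\infty$-ring. It therefore has a spectrum of special units, with underlying space $1+\Omega^\infty_0\Lq(\Z)$.

\begin{introthm}\label{thmC}
There is an equivalence of spectra $\gtop\simeq\sll\Lq(\Z)$.
\end{introthm}

For H-spaces this goes back to the formula $a+b+8ab$ for the Whitney sum; see \cite{Quinn71,RanComp}. The statement for spectra was announced in \cite[Section 5]{HLN}, with a reference to forthcoming work. We know of no published proof, so we give one. It borrows from Laures and McClure \cite{LM1,LM2} the device of indexing manifolds by products of simplices.

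Given Theorem~\ref{thmC}, the two summands of Theorem~\ref{thmA} are found by different methods. For the signature, we use the Postnikov tower of $\ku$ to filter the units of $\ku^{\tC}$, in analogy with the higher unit groups $1+2^n\Z_2$. Squaring identifies each step with the next, which forces the Postnikov invariants to vanish. Waldhausen's splitting of the K-theory of the sphere then shows that $\gtop$ maps to the third step. This is a coherent version of the divisibility of the signature by $8$. For the Kervaire invariant, we use that quadratic L-theory vanishes on the valuation ring of $\overline{\Q}_2$. A suitable lift of Frobenius turns the resulting null-homotopy into a multiplicative map $\Lq(\Z)\to\Omega^2\LL(\bC)$.

\subsection{A possible multiplicative splitting of $\Lq(\Z)$}
Our splitting is one of spectra of units, and it depends on choices. Its Kervaire component comes from a map of rings, which suggests a stronger statement that we do not prove.

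\begin{question}
Is the non-unital $\E_\infty$-ring $\Lq(\Z)$ the product of $\Omega^2\LL(\bC)$ and a non-unital $\E_\infty$-ring with underlying spectrum $\LL(\R)$?
\end{question}

\subsection*{Organisation of the paper}
Sections~\ref{sec:units} and~\ref{sec:L} collect what we need about units and about L-theory. Section~\ref{sec:whitney} proves Theorem~\ref{thmC}. Sections~\ref{sec:sign} and~\ref{sec:kerv} construct the two components of the splitting, and Section~\ref{sec:type} deduces Theorems~\ref{thmA} and~\ref{thmB}. The appendix checks that Waldhausen's splitting respects products and duality.

\subsection*{Notation and Conventions}
We work with $\infty$-categories, except where we explicitly handle manifolds and bundles. \emph{Monoidal} always means symmetric monoidal. We write $X[n]$ for the $n$-fold suspension of a spectrum, $D$ for Spanier--Whitehead duality, and $\bS^M=D\Sigma^\infty_+M$. The spectra $\bS$, $\ko$, $\ku$, $\HH\Z$ and their truncations carry the trivial $\mathrm C_2$-action. We write $\kr$ for $\ku$ with the action by complex conjugation.

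\section{Recollections on units}\label{sec:units}

The $\infty$-category $\CAlgnu$ of non-unital $\E_\infty$-rings is pointed, and its limits are computed in spectra. For $I\in\CAlgnu$ let $1+\Omega^\infty I$ be the fibre over $1$ of $\Omega^\infty(\bS\oplus I)\to\Omega^\infty\bS$, an $\E_\infty$-monoid under multiplication. If $I$ is the fibre of a map $A\to B$ of $\E_\infty$-rings, this is also the fibre over $1$ of $\Omega^\infty A\to\Omega^\infty B$. We write $\Sl I$ for its unit component and $\sll I$ for the corresponding connected spectrum. For unital rings these are the usual special units.

As a pointed space, $\Sl I$ is naturally equivalent to $\Omega^\infty_0I$. We use this to identify $\pi_n\sll I$ with $\pi_nI$ for $n\geq1$. For a map $f$ in $\CAlgnu$ we have
\begin{equation}\label{eq:fib}
\sll(\fib f)\simeq\tau_{\geq1}\fib(\sll f).
\end{equation}

The following form of the Eckmann--Hilton argument is well known.

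\begin{Lemma}\label{lem:EH}
Let $\mathcal E$ be an additive $\infty$-category and let $F\colon\mathcal E\to\CAlgnu$ preserve finite products. Then there is a natural equivalence $\sll F\simeq\tau_{\geq1}F$ inducing the identity on homotopy groups.
\end{Lemma}
\begin{proof}
Both $\Sl F$ and the additive monoid $\Omega^\infty_0F$ lift the same product preserving functor from spaces to $\E_\infty$-monoids. On an additive $\infty$-category such a lift is unique \cite[Section 2]{GGN}.
\end{proof}

\begin{Cor}\label{cor:EH}
Let $d\geq1$. For $I\in\CAlgnu$ with homotopy concentrated in degrees $[d,2d-1]$ and with trivial action, there is a natural equivalence $\sll(I^{\tC})\simeq\tau_{\geq1}(I^{\tC})$.
\end{Cor}
\begin{proof}
Such $I$ are the algebras for the monad $X\mapsto\tau_{\leq2d-1}\bigoplus_{k\geq1}(X^{\otimes k})_{\mathrm h\Sigma_k}$ on spectra with homotopy in $[d,2d-1]$. This monad is the identity, so they form an additive $\infty$-category. The Tate construction is exact and lax monoidal, so Lemma~\ref{lem:EH} applies.
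\end{proof}

We also need a vanishing result.

\begin{Lemma}\label{lem:sphere}
Let $I\in\CAlgnu$ be such that $I_{(2)}$ is a generalised Eilenberg--Mac Lane spectrum. Then the space of maps $I\to\bS^{\tC}$ in $\CAlgnu$ is contractible.
\end{Lemma}
\begin{proof}
We have $\bS^{\tC}\simeq\bS^\wedge_2$ by \cite{Lin}, and $\map(\HH\F_2,\bS)=0$ by \cite{Margolis}. The latter gives $\map(\HH\Z,\bS/2)=0$, and hence $\map(\HH\Z,\bS^\wedge_2)=0$. The class of spectra $X$ with $\map(X,\bS^\wedge_2)=0$ is closed under colimits and under tensoring with any spectrum, and membership depends only on $X_{(2)}$. It therefore contains $I$ and is preserved by the free algebra functor $X\mapsto\bigoplus_{k\geq1}(X^{\otimes k})_{\mathrm h\Sigma_k}$. The bar resolution writes $I$ as a colimit of free algebras on spectra in this class.
\end{proof}

\section{Recollections on L-theory}\label{sec:L}

We use the language of \cite{CDH1,CDH2}. A hermitian category is a small stable $\infty$-category $\cC$ with a quadratic functor $\Phi\colon\cC^{\mathrm{op}}\to\Sp$. We write $\He(\cC)$ for the $\infty$-category of pairs $(X,q)$ with $q\in\Omega^\infty\Phi(X)$. If $\cC$ is Poincar\'e, $\Pn(\cC)$ denotes the space of unimodular pairs. These are the facts we shall quote.

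\medskip\noindent\textbf{(L1) Tensor products} \cite[Sections 4--6]{CDH1}.
Poincar\'e categories and duality preserving functors form a monoidal subcategory $\Catp$ of the hermitian categories. It is semiadditive and cocomplete. Its tensor product preserves colimits in each variable, and the forgetful functor to stable $\infty$-categories preserves colimits. A commutative algebra in hermitian categories is a stably monoidal $\cC$ with a lax monoidal structure on $\Phi$.

The unit is $\cU=(\Sp^{\mathrm f},\Phi^{\mathrm u})$, the category of finite spectra with the universal Poincar\'e structure. The underlying bilinear form and the linear part are lax monoidal transformations
\[\Phi^{\mathrm u}(X)\longrightarrow D(X\otimes X)\quad\text{and}\quad\Phi^{\mathrm u}(X)\longrightarrow DX.\]
The fibre of the second is $\Phi^{\mathrm q}(X)=D(X\otimes X)_{\hC}$. Tensoring with $\cU^{\mathrm q}=(\Sp^{\mathrm f},\Phi^{\mathrm q})$ replaces a Poincar\'e structure by the quadratic one with the same duality.

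\medskip\noindent\textbf{(L2) Ads} \cite[Section 6]{CDH1}, \cite[Sections 3.6 and 4.4]{CDH2}.
Let $\cC$ be Poincar\'e and let $P$ be a product of simplices. Let $\cC^P$ consist of the contravariant functors $\sigma\mapsto X_\sigma$ on the poset of non-empty faces of $P$, with the quadratic functor $\lim_\sigma\Phi(X_\sigma)$. Thus a form in $\cC^P$ is a contravariant functor from the faces of $P$ to $\He(\cC)$. The category $\cC^P$ is Poincar\'e, with duality
\begin{equation}\label{eq:dual}
(DX)_\sigma=\lim_{\tau\subseteq\sigma}D_{\cC}(X_\tau).
\end{equation}
Restrictions to faces preserve the duality. So does the constant diagram functor, and it induces an equivalence $\LL(\cC)\simeq\LL(\cC^P)$. (The references treat one simplex, and the general case follows by iteration.) By definition, $\Omega^\infty\LL(\cC)=|\Pn(\cC^{\Delta^\bullet})|$.

\medskip\noindent\textbf{(L3) Products and K-theory} \cite{CDH2,CDH4}.
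The functors $\LL$ and $\KK$, the latter with its duality action, are lax monoidal on $\Catp$. So are the transformations $\Pn\to\Omega^\infty\LL$ and $\Xi\colon\LL\to\KK^{\tC}$. There is a natural fibre sequence $\KK_{\hC}\to\mathrm{GW}\to\LL$. Its first map is induced by the hyperbolic construction, and its boundary map is $\Xi$ followed by $\KK^{\tC}\to\KK_{\hC}[1]$.

The comparison with topological K-theory gives compatible equivariant $\E_\infty$-maps $\KK(\R)\to\ko$ and $\KK(\bC)\to\kr$; see \cite{LNS}. The actions are as stated because inner products on a vector space form a contractible space.

\medskip\noindent\textbf{(L4) Computations.}
The groups $\Lq_n(\Z)$ are $\Z,0,\Z/2,0$ for $n\equiv0,1,2,3\pmod4$. The generator in degree $4i$ maps to $8x^i\in\LL_{4i}(\R)$, and $\Lq_{4i+2}(\Z)\to\Lq_{4i+2}(\F_2)$ is an isomorphism. The map $\LL(\cU^{\mathrm q})\to\Lq(\Z)$ is an equivalence by the algebraic $\pi$-$\pi$-theorem \cite[Section 1.2]{CDH3}. Every $2$-local module over $\Ls(\Z)$ is a generalised Eilenberg--Mac Lane spectrum; see \cite{TW} and \cite[Section 3]{HLN}.

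\section{The Whitney sum in terms of $\Lq(\Z)$}\label{sec:whitney}

A degree one normal map exhibits the cochains of its target as a retract of those of its source, and the complement carries a quadratic form. We start with a Poincar\'e category that records this situation in a visibly multiplicative way.

\begin{Def}
Let $\cA$ be the $\infty$-category of retract diagrams $a\xrightarrow{i}X\xrightarrow{\rho}a$ of finite spectra, with the pointwise tensor product. Give it the quadratic functor $\Phi_\cA$ defined by the following pullback of lax monoidal functors:
\[\begin{tikzcd}
\Phi_\cA(a\to X\to a)\ar[rr]\ar[d]&&D(a\otimes a)\times Da\ar[d,"(1\otimes\rho)^*\times\rho^*"]\\
\Phi^{\mathrm u}(X)\ar[r]&D(X\otimes X)\times DX\ar[r,"(i\otimes1)^*\times1"]&D(a\otimes X)\times DX.
\end{tikzcd}\]
The left vertical map makes $(a\to X\to a)\mapsto X$ a monoidal hermitian functor $s\colon\cA\to\cU$. Its composite with $i^*$ makes $(a\to X\to a)\mapsto a$ a monoidal hermitian functor $\epsilon\colon\cA\to\cU$.
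\end{Def}

\begin{Lemma}\label{lem:A}
There is an equivalence of hermitian categories $\cA\simeq\cU\times\cU^{\mathrm q}$ under which $\epsilon$ is the projection and $s$ is the orthogonal sum. Moreover, $s$ and $\epsilon$ are maps of commutative algebras in $\Catp$.
\end{Lemma}
\begin{proof}
A retract diagram is equivalent to the pair of $a$ and $b=\fib(\rho)$, via $X=a\oplus b$. The right vertical map above has cofibre $D(a\otimes b)\oplus Db$. Hence $\Phi_\cA$ is the fibre of a map
\[\Phi^{\mathrm u}(a)\oplus D(a\otimes b)\oplus\Phi^{\mathrm u}(b)\longrightarrow D(a\otimes b)\oplus Db.\]
This map is zero on the first summand, the identity on the second, and the linear part on the third. So $\Phi_\cA=\Phi^{\mathrm u}(a)\oplus\Phi^{\mathrm q}(b)$, which proves the first claim. In particular $\cA$ is Poincar\'e, and $s$ and $\epsilon$ preserve the duality. The unit and multiplication of $\cA$ preserve the duality as well, because their composites with the conservative functor $s$ do.
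\end{proof}

\begin{Def}
For a commutative algebra $\cC$ in $\Catp$, we regard $\LL(\cU^{\mathrm q}\otimes\cC)$ as a non-unital $\E_\infty$-ring by identifying it with the fibre of $\epsilon\colon\LL(\cA\otimes\cC)\to\LL(\cC)$.
\end{Def}

Through $s$, the symmetrisation $\LL(\cU^{\mathrm q}\otimes\cC)\to\LL(\cC)$ is a natural map in $\CAlgnu$. This applies to $\Lq(R)\to\Ls(R)$ for commutative rings $R$. By (L4) we may identify $\LL(\cU^{\mathrm q})$ with $\Lq(\Z)$ in $\CAlgnu$.

Next we produce forms in $\cA$. The functor $\Sigma^\infty_+$ from finite spaces to spectra is the unit for Day convolution, and so is the initial lax monoidal functor. There is therefore a unique lax monoidal transformation
\[\delta\colon\Sigma^\infty_+M\longrightarrow\Phi^{\mathrm u}(\bS^M).\]
The target is the spectrum of genuine $\mathrm C_2$-fixed points of $\Sigma^\infty_+(M\times M)$. Under this identification $\delta$ is the diagonal, as one checks for $M=*$.

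Let $\cD$ be the monoidal $\infty$-category of pairs $(M,u)$, where $M$ is a finite space and $u\colon\bS\to\Sigma^\infty_+M$ is a section of the projection to $\bS$.

\begin{Lemma}\label{lem:Theta}
The functor $(M,u)\mapsto(\bS\to\bS^M\xrightarrow{Du}\bS)$ lifts to a monoidal functor $\Theta\colon\cD^{\mathrm{op}}\to\He(\cA)$ with $s\Theta(M,u)=(\bS^M,\delta u)$. The monoidal functor $\epsilon\Theta$ is constant at the unit.
\end{Lemma}
\begin{proof}
We need a lax monoidal transformation from the constant functor $\bS$ on $\cD$ to the pullback defining $\Phi_\cA$. For $a=\bS$ and $X=\bS^M$, the right vertical map of that square is
\[u\times u\colon\bS\times\bS\longrightarrow\Sigma^\infty_+M\times\Sigma^\infty_+M.\]
The composite of $\delta$ with the lower row is a lax monoidal transformation of functors of $M$ alone. By initiality it is the diagonal of $\Sigma^\infty_+M$. Thus $\delta u$ and the diagonal of $\bS$ define the required map.

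The functor $\epsilon\Theta$ inverts all morphisms, since its underlying object is constantly $\bS$. As the unit of $\cD$ is terminal, $\epsilon\Theta$ factors monoidally through a point.
\end{proof}

We turn to the geometry. Let $\Top(d)$ be the group of homeomorphisms of $(\R^d,0)$ and $\mathrm G(d)$ the monoid of pointed self-equivalences of $S^d$. Cartesian and smash products make
\[\mathrm{Euc}=\coprod_d\mathrm B\Top(d)\quad\text{and}\quad\mathrm{Sph}=\coprod_d\mathrm{BG}(d)\]
into $\E_\infty$-monoids. One-point compactification is an $\E_\infty$-map between them, with group completion $\Z\times\mathrm{BTop}\to\Z\times\mathrm{BG}$. The fibre of this map is $\GTop$ with its Whitney sum.

Let $\mathrm{Fin}$ be the monoidal groupoid of finite sets, mapping to $\mathrm{Sph}$ by $J\mapsto S^J$, and put
\[\cB=\mathrm{Fin}\times_{\mathrm{Sph}}\mathrm{Euc}.\]
The fibre of $\cB$ over a set with $d$ elements is $\mathrm G(d)/\Top(d)$. It is connected, so $\pi_0\cB=\mathbb N$.

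\begin{Lemma}\label{lem:gp}
The fibre of $\cB^{\mathrm{gp}}\to\mathrm{Fin}^{\mathrm{gp}}$ is the $\E_\infty$-group $\GTop$.
\end{Lemma}
\begin{proof}
It suffices to see that $\cB^{\mathrm{gp}}$ is the pullback of the three group completions. The stabilisation telescope of $\cB$ is $\Z\times(\mathrm B\Sigma_\infty\times_{\mathrm{BG}}\mathrm{BTop})$. Its map to $\cB^{\mathrm{gp}}$ is a homology equivalence by the group completion theorem. Its map to the pullback is a base change of the acyclic map $\Z\times\mathrm B\Sigma_\infty\to\mathrm{Fin}^{\mathrm{gp}}$, so is also a homology equivalence. Finally, a homology equivalence of $\E_\infty$-groups is an equivalence.
\end{proof}

We now resolve $\cB$ by normal maps. Let $\cP$ be the free monoidal category on $\Delta_{\mathrm{inj}}^{\mathrm{op}}$. Its objects are finite families $(n_j)_{j\in J}$. We denote such a family by the polytope $P=\prod_j\Delta^{n_j}$, keeping $J$ in mind. The morphisms are bijections of index sets combined with passage to faces.

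A \emph{manifold $P$-ad} is a compact topological manifold $M=M_P$ with subspaces $M_\sigma$ indexed by the faces of $P$. We require that $M_\sigma\cap M_\tau=M_{\sigma\cap\tau}$, with $M_\emptyset=\emptyset$, and that $M_\sigma$ be a compact manifold of dimension $\dim\sigma$ with boundary $\bigcup_{\tau\subsetneq\sigma}M_\tau$.

\begin{Def}\label{def:N}
Let $\cN(P)$ be the groupoid of the following data.
\begin{enumerate}
\item A euclidean bundle $\xi$ of rank $|J|$ over $P$, with zero section, and a fibrewise pointed homotopy equivalence from $P\times S^J$ to its fibrewise compactification. We record the latter as a map $c_0\colon P_+\wedge S^J\to\Th(\xi)$.
\item A pointed homotopy $c_t$, $t\in[0,1]$, which carries $\sigma_+\wedge S^J$ into $\Th(\xi|_\sigma)$ for every face $\sigma$.
\item A retraction $r$ of the open set $W=c_1^{-1}(\xi)\subseteq P\times\R^J$ onto the preimage $M$ of the zero section.
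\end{enumerate}
Write $M_\sigma$ and $W_\sigma$ for the intersections with $\sigma\times\R^J$, and $p=c_1|_M\colon M\to P$. We require that $M$ be a manifold $P$-ad, that $r^{-1}(M_\sigma)=W_\sigma$, and that $(r,c_1)\colon W\to p^*\xi$ be a homeomorphism.
\end{Def}

In other words, $c_1$ is the Pontryagin--Thom map of a normal map $p$. Since $c_0$ is surjective, objects have no non-trivial automorphisms, so we may treat $\cN(P)$ as a set. Restriction to faces and the product $(\xi\times\xi',c_t\wedge c'_t,r\times r')$ make $\cN$ a lax monoidal functor on $\cP$. Its colimit in spaces is therefore an $\E_\infty$-monoid.

Classifying the datum (1) gives a lax monoidal transformation $\cN(P)\to\Map(P,\cB)\simeq\cB$.

\begin{Prop}\label{prop:resolution}
The induced $\E_\infty$-map $\colim_\cP\cN\to\cB$ is an equivalence.
\end{Prop}
\begin{proof}
Put $d=|J|$. We first claim that, given (1) over $P$, compatible data (2) and (3) over the proper faces of $P$ extend over $P$.

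Trivialise $\xi$, so that $\Th(\xi)=P_+\wedge S^d$. By the collaring theorem, the manifolds $M_\sigma$ glue to a closed manifold $\partial M$; see \cite[Section 6]{LM1}. The $W_\sigma$ glue to an open tube $\partial M\times\R^d\subseteq\partial P\times\R^J$. Extend the homotopy $c_t$ over $P$ arbitrarily, and let $q$ be the composite of $c_1$ with the projection to $S^d$. After a homotopy relative to the boundary, $q$ is constant in the collar direction near $\partial P$.

Now apply relative topological transversality, which holds in all dimensions \cite[Essay III]{KS}, \cite{Quinn88}, and expand a small ball around $0\in S^d$ radially, with radius tending to infinity towards $\partial P$. This deforms $q$, relative to the boundary, into the collapse onto an open tube $M\times\R^d\subseteq P\times\R^J$. Here $M$ is a compact manifold with boundary $\partial M$, and the tube meets $\partial P\times\R^J$ in the given one. As $P$ is convex, $p$ extends from $\partial M$ to $M$. Let $c'_1$ be the collapse followed by $p\times\R^d$. Since $\Th(\xi)\to S^d$ is a homotopy equivalence, $c'_1$ is homotopic to $c_1$ relative to the boundary. Hence there is a homotopy from $c_0$ to $c_1'$ extending the given one. This proves the claim.

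The map in the statement lies over $\mathrm{Fin}$. Over $J$ it is the map
\[\colim_{(\Delta_{\mathrm{inj}}^{\mathrm{op}})^J}\cN\longrightarrow\mathrm G(d)/\Top(d).\]
For $d=0$ both sides are points. For $d\geq1$, let $\cN_0(P)$ be the set of isomorphism classes of data (1). It is the quotient of the set of maps $P\to\mathrm G(d)$ by the free action of the group of maps $P\to\Top(d)$. Fix the product $P'$ of the first $d-1$ simplices. Then $\cN_0(P'\times\Delta^\bullet)$ is a Kan complex modelling $\Map(P',\mathrm G(d)/\Top(d))\simeq\mathrm G(d)/\Top(d)$.

Apply the claim to the faces $\sigma\times\Delta^n$ in order of increasing dimension. This shows that the map of semi-simplicial sets $\cN(P'\times\Delta^\bullet)\to\cN_0(P'\times\Delta^\bullet)$ has the lifting property against all boundary inclusions. It is thus an equivalence on realisations. Since $\Delta_{\mathrm{inj}}$ is weakly contractible, taking the colimit over $P'$ finishes the proof.
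\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
An element of $\cN(P)$ determines maps
\[v_\sigma=(r,c_1)\colon\ \sigma_+\wedge S^J\longrightarrow(M_\sigma)_+\wedge\Th(\xi|_\sigma),\]
sending the complement of $W_\sigma$ to the base point. They are strictly natural in $\sigma$ and take products to smash products. The composite of $v_\sigma$ with the projection to $\Th(\xi|_\sigma)$ is a homotopy equivalence, being homotopic to $c_0$.

To desuspend these maps coherently, let $\cD'$ be the monoidal $\infty$-category of maps $E\to\Sigma^\infty_+M\otimes E'$. Here $M$ is a finite space, $E$ and $E'$ range over the groupoid $\mathrm{Pic}(\bS)$ of invertible spectra, and the composite $E\to E'$ is required to be an equivalence. The monoidal functor $\cD\times\mathrm{Pic}(\bS)\to\cD'$, $(M,u,E)\mapsto u\otimes E$, is an equivalence. This yields a monoidal projection $\cD'\to\cD$. Applied to $\Sigma^\infty v_\sigma$ it gives a functor $\sigma\mapsto(M_\sigma,u_\sigma)$ from the faces of $P$ to $\cD$. Composing with $\Theta$, we obtain a form in $\cA^P$, naturally and lax monoidally in $P$.

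This form is unimodular. Indeed, we may check this after applying the conservative functor $s$. By \eqref{eq:dual} the condition is that
\[\bS^{M_\sigma}\longrightarrow\lim_{\tau\subseteq\sigma}\Sigma^\infty_+M_\tau\simeq\Sigma^\infty(M_\sigma/\partial M_\sigma)[-\dim\sigma]\]
be an equivalence for each $\sigma$. As $\delta$ is the diagonal, this map is given on homology by cap product with the class that $u$ defines in $\HH_{\dim\sigma}(M_\sigma,\partial M_\sigma)$. After trivialising $\xi$, that class comes up to sign from the collapse of $\sigma\times\R^J$ onto the open subset $M_\sigma\times\R^d$. So it is a fundamental class, and Lefschetz duality applies.

The external products $\cA^P\otimes\cA^{P'}\to\cA^{P\times P'}$ preserve the duality, by \eqref{eq:dual} and exactness of the tensor product. So $P\mapsto\cA^P$ is a lax monoidal functor to $\Catp$. By (L2) and (L3) we get lax monoidal transformations
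\[\cN(P)\longrightarrow\Pn(\cA^P)\longrightarrow\Omega^\infty\LL(\cA^P)\xleftarrow{\ \simeq\ }\Omega^\infty\LL(\cA).\]
By Lemma~\ref{lem:Theta}, the composite with $\epsilon$ is constant at $1$. Proposition~\ref{prop:resolution} therefore yields an $\E_\infty$-map
\[\cB\longrightarrow1+\Omega^\infty\LL(\cU^{\mathrm q})=1+\Omega^\infty\Lq(\Z).\]
It lands in the unit component, because the generator of $\pi_0\cB$ is represented by $M=*$. Hence it extends over $\cB^{\mathrm{gp}}$. Restricting along Lemma~\ref{lem:gp} gives a map $\gtop\to\sll\Lq(\Z)$.

It remains to see that this map is bijective on homotopy groups. We may compute on $\mathrm G(d)/\Top(d)$ for $d$ large, taking all simplices but the last to be points. The map is then the composite
\[|\cN(\Delta^\bullet)|\longrightarrow|\Pn((\cU^{\mathrm q})^{\Delta^\bullet})|\longrightarrow|\Omega^\infty\LL((\cU^{\mathrm q})^{\Delta^\bullet})|.\]
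The second arrow is an equivalence. Indeed, exchanging the two simplicial directions of $\Pn((\cU^{\mathrm q})^{\Delta^\bullet\times\Delta^\bullet})$ turns it into the map induced by constant diagrams.

For the first arrow, represent a class in $\pi_k$ by an element of $\cN(\Delta^k)$ with $\xi$ trivial and $c_t=\mathrm{id}$ over the boundary. Then $p\colon M\to\Delta^k$ is the usual normal map attached to this class, and $u$ is its stable Umkehr map. By the proof of Lemma~\ref{lem:A}, the quadratic form on $b=\fib(Du)$ is the restriction of $\delta u$, lifted to $\Phi^{\mathrm q}(b)$ by the tautological null-homotopy of its linear part. Equivalently, it is the restriction of $\delta u-(Du)^*(1)$, whose linear part is $u-u$. This difference measures the failure of $u$ to commute with the diagonals, so its lift is, up to sign, the geometric Hopf invariant of $u$. On chains the geometric Hopf invariant induces Ranicki's quadratic construction \cite{CR}, and the resulting class in $\Lq_k(\Z)$ is the surgery obstruction of $p$ \cite{RanII}. The surgery obstruction $\pi_k(\GTop)\to\Lq_k(\Z)$ is an isomorphism for all $k\geq1$ \cite[Essay V, Appendix C]{KS}.
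\end{proof}

From now on we identify $\gtop$ with $\sll\Lq(\Z)$.

\section{The signature part of $\gtop$}\label{sec:sign}

Consider the non-unital $\E_\infty$-rings
\[F^n=(\tau_{\geq2n}\ku)^{\tC}\quad\text{and}\quad F^{n,m}=(\tau_{[2n,2m-1]}\ku)^{\tC},\qquad 0\leq n<m.\]
They form fibre sequences $F^m\to F^n\to F^{n,m}$ in $\CAlgnu$. The complex orientation $z$ of $\ku$ gives
\[\pi_*F^0=\Z[\beta](\!(z)\!)/(2z+\beta z^2)=\Z_2[z^{\pm1}],\qquad|z|=-2,\quad\beta=-2z^{-1}.\]
Since $\tau_{\geq2n}\ku\to\ku$ is multiplication by $\beta^n$, the groups $\pi_*F^n$ map isomorphically onto $2^n\pi_*F^0$. Consequently $\pi_*F^{n,m}=\pi_*F^n/2^{m-n}$. We put $U_n=\sll F^n$.

\begin{Prop}\label{prop:doubling}
For $n\geq1$ there is an equivalence of spectra $U_n\simeq U_{n+1}$. For all $i,m,n\geq1$ there is a map $U_n\to\HH\Z/2^m[4i]$ that is surjective on $\pi_{4i}$.
\end{Prop}
\begin{proof}
By Corollary~\ref{cor:EH}, $\sll F^{n,n+1}\simeq\tau_{\geq1}(\HH\Z^{\tC}[2n])$. This is a sum of shifts of $\HH\F_2$, so the composite
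\[U_n\xrightarrow{\ 2\ }U_n\longrightarrow\sll F^{n,n+1}\]
is null. By \eqref{eq:fib}, multiplication by $2$ lifts to a map $U_n\to U_{n+1}$. This lift is an equivalence, since $\pi_*U_n$ is torsion free and $\pi_*U_{n+1}=2\pi_*U_n$.

For the second claim we may now assume $n=m$. Corollary~\ref{cor:EH} provides a map
\[U_m\longrightarrow\sll F^{m,2m}\simeq\tau_{\geq1}F^{m,2m},\]
which is reduction modulo $2^m$ on homotopy groups. The spectrum $F^{m,2m}$ is a $2$-local module over $\ku^{\tC}$, and hence over $\Ls(\Z)$ by (L3). By (L4) it has $\HH\Z/2^m[4i]$ as a summand.
\end{proof}

By (L3) we have a map in $\CAlgnu$
\begin{equation}\label{eq:sign}
\Lq(\Z)=\LL(\cU^{\mathrm q})\longrightarrow\LL(\cU)\xrightarrow{\ \Xi\ }\KK(\cU)^{\tC}\longrightarrow\ko^{\tC}\longrightarrow\ku^{\tC}=F^0.
\end{equation}
It factors through a ring map $\LL(\R)\to F^0$, which necessarily takes $x$ to a unit. So it sends the generator of $\Lq_{4i}(\Z)$ to a generator of the $\Z_2$-module $8\pi_{4i}F^0$.

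\begin{Prop}\label{prop:lift}
The map $\gtop\to U_0$ induced by \eqref{eq:sign} lifts to $U_3$.
\end{Prop}
\begin{proof}
By Proposition~\ref{prop:wald} there is an equivariant $\E_\infty$-map $\KK(\cU)\to\bS$ that is an equivalence on $2$-truncations. The map $\KK(\cU)\to\tau_{\leq2}\ko$ therefore factors through it. So $\Lq(\Z)\to(\tau_{\leq2}\ko)^{\tC}$ factors through $\bS^{\tC}$, and is null in $\CAlgnu$ by Lemma~\ref{lem:sphere} and (L4). Since $\pi_3\ko=0$, we obtain a lift $\Lq(\Z)\to(\tau_{\geq4}\ko)^{\tC}$ in $\CAlgnu$. It gives a commutative diagram
\[\begin{tikzcd}
\gtop\ar[r]&\sll\big((\tau_{\geq4}\ko)^{\tC}\big)\ar[r]\ar[d]&U_2\ar[d]\\
&\sll\big((\tau_{[4,5]}\ko)^{\tC}\big)\ar[r]&\sll F^{2,3}.
\end{tikzcd}\]
Complexification is multiplication by $2$ on $\pi_4$. By the naturality in Corollary~\ref{cor:EH}, the lower map is thus multiplication by $2$ on $\tau_{\geq1}(\HH\Z^{\tC}[4])$, which is null. By \eqref{eq:fib} the upper composite lifts to $U_3$.
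\end{proof}

\begin{Thm}\label{thm:sign}
For every $i\geq1$ there is a map $\lambda_i\colon\gtop\to\HH\Z_{(2)}[4i]$ that sends the generator of $\pi_{4i}(\gtop)$ to $1$.
\end{Thm}
\begin{proof}
The homotopy groups of $\gtop$ are finitely generated, and $\pi_{4i}$ has rank one. So $\HH_{4i}(\gtop;\Z_{(2)})\cong\Z_{(2)}\oplus A$ for a finite $2$-group $A$. Let $(h,a)$ be the Hurewicz image of the generator, and choose $m$ with $2^{m-1}A=0$.

The lift of Proposition~\ref{prop:lift} sends the generator to a generator of the $\Z_2$-module $\pi_{4i}U_3$. Composing it with a map from Proposition~\ref{prop:doubling}, we obtain a homomorphism $\Z_{(2)}\oplus A\to\Z/2^m$ that takes $(h,a)$ to an odd number. It takes $A$ to even numbers, so $h$ is a unit. Division by $h$ on the first summand is a homomorphism to $\Z_{(2)}$ sending $(h,a)$ to $1$. By the universal coefficient theorem it is induced by a cohomology class.
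\end{proof}

\section{The Kervaire part of $\gtop$}\label{sec:kerv}

The aim of this section is the following result, in which the loops are formed in $\CAlgnu$.

\begin{Thm}\label{thm:kerv}
There is a map $\kappa\colon\Lq(\Z)\to\Omega^2\LL(\bC)$ of non-unital $\E_\infty$-rings that is an isomorphism on $\pi_{4i+2}$ for all $i$.
\end{Thm}

Let $E$ be the union of all finite Galois extensions of $\Q$ of $2$-power degree that are unramified at all odd primes. Let $\cO$ be the integral closure of $\Z[\frac12]$ in $E$. Fix embeddings of $E$ into $\bC$ and into $\overline\Q_2$, and let $V$ be the integral closure of $\Z_2$ in $\overline\Q_2$. The arithmetic in the next lemma is classical.

\begin{Lemma}\label{lem:arith}\leavevmode
\begin{enumerate}
\item There is an element $\phi\in\mathrm{Gal}(\overline\Q_2/\Q_2)$ that fixes $E$ pointwise and induces the Frobenius on the residue field $\overline\F_2$.
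\item The maps $\LL(\bC)\leftarrow\LL(\cO)\to\LL(\overline\Q_2)$ are equivalences.
\item $\Lq(V)\simeq\Lq(\overline\F_2)\simeq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Suppose that the inertia group at $2$ were a proper subgroup of the pro-$2$-group $\mathrm{Gal}(E/\Q)$. It would then lie in an open subgroup of index $2$. This would give a quadratic field unramified at every finite prime, and there is none. So $2$ is totally ramified in $E$. Any lift of Frobenius can therefore be corrected by an element of inertia so as to fix $E$.

(2) Let $F\subset E$ be a number field and $R=\cO\cap F$. Every quadratic extension of $F$ unramified at the odd primes lies in $E$, as one sees by passing to its Galois closure. In particular it is ramified over $2$. By class field theory $F$ has odd class number. The groups $\LL_n(R)$ are
\[\mathrm W(R),\quad0,\quad0,\quad\mathrm{Pic}(R)/2\qquad\text{for }n\equiv0,1,2,3\pmod 4,\]
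and the Witt group $\mathrm W(R)$ injects into $\mathrm W(F)$; see \cite[Section 2]{CDH3} and \cite[Chapter IV]{MH}. Here $\mathrm{Pic}(R)/2=0$. Since L-theory commutes with filtered colimits, it remains to show that a class $w\in\mathrm W(R)$ of even rank dies in a finite extension of $F$ inside $E$.

The discriminant of $w$ has even valuation at every odd prime. Enlarging $F$ within $E$, we may thus assume that both it and $-1$ are squares. Then $w$ vanishes at the infinite places, which are complex. It vanishes at the odd primes, where unimodular forms are classified by rank and discriminant. There is only one dyadic prime, so by Hilbert reciprocity $w$ has trivial Clifford invariant there, and vanishes there too. By the Hasse--Minkowski theorem $w=0$.

(3) The ring $V$ is a filtered union of complete discrete valuation rings. For each of them, reduction to the residue field is an equivalence on $\Lq$ \cite{Wall}. The quadratic L-groups of $\overline\F_2$ vanish in odd degrees, as for any field. They vanish in even degrees because every non-singular quadratic form over $\overline\F_2$ is hyperbolic.
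\end{proof}

We use the following construction, valid in any pointed $\infty$-category with finite limits. Suppose given a square of objects with $\Z$-action
\[\begin{tikzcd}
X\ar[r]\ar[d]&X'\ar[d]\\
Y\ar[r,"\simeq"]&Y'
\end{tikzcd}\]
in which $X'\simeq0$, the lower map is an equivalence, and the left column carries the trivial action. Replace the right column by its homotopy fixed points, and identify $(Y')^{\mathrm h\Z}$ with $Y^{S^1}$. This yields a map
\begin{equation}\label{eq:secondary}
X\longrightarrow\fib\big(Y\to Y^{S^1}\big)\simeq\Omega^2Y,
\end{equation}
natural in the square. The last equivalence holds because $Y\to Y^{S^1}$ is a section of the evaluation map, whose fibre is $\Omega Y$.

\begin{proof}[Proof of Theorem~\ref{thm:kerv}]
Let $\Z$ act through $\phi$, and put $T=\HH\Z^{\tC}$. For integral domains $R$, the map $\Xi$ and the rank define a natural transformation from $\Lq(R)$ to the constant functor $T$. We obtain three squares, each mapping to the next:
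\[\begin{tikzcd}[column sep=small]
\Lq(\Z)\ar[r]\ar[d]&\Lq(V)\ar[d]&&\Lq(\Z)\ar[r]\ar[d]&\Lq(V)\ar[d]&&\Lq(\F_2)\ar[r]\ar[d]&\Lq(\overline\F_2)\ar[d]\\
\LL(\cO)\ar[r]&\LL(\overline\Q_2)&&T\ar[r,equal]&T&&T\ar[r,equal]&T.
\end{tikzcd}\]
By Lemma~\ref{lem:arith} all three are of the type just described. The first is a square in $\CAlgnu$, and we define $\kappa$ to be its associated map $\Lq(\Z)\to\Omega^2\LL(\cO)\simeq\Omega^2\LL(\bC)$.

Both groups in degree $4i+2$ have order two, so we have to show that $\kappa$ is non-zero there. By naturality and (L4), it suffices to show this for the map $\kappa'\colon\Lq(\F_2)\to\Omega^2T$ of the third square. That square is one of modules over $\Ls(\F_2)$, a ring with a unit of degree $2$. So it is enough to prove that $\kappa'$ is non-zero on $\pi_0$.

Put $H=\HH\Z_{\hC}$ and let $G(R)$ be the fibre of $\Lq(R)\to T\to H[1]$. By (L3) there is a natural map $\mathrm{GW}^{\mathrm q}(R)\to G(R)$ extending the rank $\KK(R)_{\hC}\to H$. Moreover $H\to G(\overline\F_2)$ is an equivalence, equivariant for the trivial $\Z$-action on $H$. By the definition of \eqref{eq:secondary}, the composite
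\[G(\F_2)\longrightarrow\Lq(\F_2)\xrightarrow{\ \kappa'\ }\Omega^2T\longrightarrow\Omega H\]
agrees up to sign with
\[G(\F_2)\longrightarrow G(\overline\F_2)^{\mathrm h\Z}\simeq H^{S^1}\longrightarrow H^{S^1}/H\simeq\Omega H.\]
Concretely, a quadratic form over $\F_2$ gives a form over $\overline\F_2$ together with an isomorphism to its Frobenius twist. This isomorphism becomes a loop in $\Omega^\infty H$, and we take its class in $\pi_1H=\HH_1(\mathrm C_2;\Z)=\Z/2$.

Compare the hyperbolic plane with the norm form of $\F_4$. Over $\overline\F_2$ both become the form $(y_1,y_2)\mapsto y_1y_2$. Frobenius acts coordinatewise in the first case, and in the second it also exchanges the coordinates. The two classes in $\pi_1H$ thus differ by the class of the exchange automorphism of the hyperbolic plane.

This automorphism is the image of the generator of $\pi_1\mathrm{BC}_2$ under the hyperbolic construction, applied to the one-dimensional vector space with its standard self-duality. So its class in $\pi_1H$ is the image of that generator under
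\[\Sigma^\infty_+\mathrm{BC}_2=\bS_{\hC}\longrightarrow\KK(\overline\F_2)_{\hC}\longrightarrow\HH\Z_{\hC}.\]
This composite is the Hurewicz map of $\mathrm{BC}_2$, so the class is non-zero.
\end{proof}

\section{The homotopy type of $\gtop$}\label{sec:type}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The spectrum $\sll\LL(\bC)$ is $4$-connective, so \eqref{eq:fib} gives $\sll(\Omega^2\LL(\bC))\simeq\sll\LL(\bC)[-2]$. Theorem~\ref{thm:kerv} thus provides a map $\gtop\to\sll\LL(\bC)[-2]$ that is an isomorphism in the degrees $4i+2$.

The maps $\lambda_i$ of Theorem~\ref{thm:sign} and the map $\gtop\to\sll\LL(\R)[\frac12]$ become homotopic in $\bigoplus_i\HH\Q[4i]$, since maps to a rational spectrum are determined by their effect on homotopy groups. They therefore define a map $\gtop\to\cX$. The homotopy of $\cX$ is $\Z_{(2)}\cap\Z[\frac12]=\Z$ in the degrees $4i>0$ and zero otherwise, and our map is an isomorphism in those degrees. Together, the two maps form an equivalence $\gtop\to\cX\oplus\sll\LL(\bC)[-2]$. Localising at $2$ gives the first assertion.
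\end{proof}

Theorem~\ref{thmB} now reduces to two statements about $\LL(\bC)$. The first is an instance of the familiar principle that non-zero squares in a ring spectrum produce Postnikov invariants in its units.

\begin{Prop}\label{prop:even}
For $j\geq1$, every H-map $c\colon\Sl\LL(\bC)\to\KK(\F_2,8j)$ vanishes on $\pi_{8j}$.
\end{Prop}
\begin{proof}
Let $y_1,y_2\in\LL(\bC)^0(S^{4j}\times S^{4j})$ be the pullbacks of $x^j$ from the two factors. As $y_1^2=y_2^2=0$, we have
\[(1+y_1)(1+y_2)=(1+y_1+y_2)(1+y_1y_2).\]
We apply $c$ to this equation. The two factors on the left go to zero, since they factor through $S^{4j}$. As $\LL(\bC)$ is a generalised Eilenberg--Mac Lane spectrum, $y_1+y_2$ factors through the map to $\KK(\F_2,4j)$ classifying the sum of the two spherical classes. All Steenrod squares of positive degree vanish on this sum, including its cup square. Hence $c(1+y_1+y_2)=0$. It follows that $c(1+y_1y_2)=0$. But $y_1y_2$ is the collapse to $S^{8j}$ followed by $x^{2j}$, so $c$ vanishes on $x^{2j}$.
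\end{proof}

For the odd powers of $x$ we construct a logarithmic derivative.

\begin{Prop}\label{prop:odd}
For odd $i\geq1$ there is a map $\sll\LL(\bC)\to\HH\F_2[4i]$ that is non-zero on $\pi_{4i}$.
\end{Prop}
\begin{proof}
We localise at $2$. Let $N$ be the $4$-truncation of the $\E_\infty$-cotangent complex of $\kr$, and let $d\colon\kr\to\kr/\bS\to N$ be the universal derivation. Both are equivariant by functoriality.

We first identify $N$. Write $S^\bC$ for the Riemann sphere with complex conjugation. The Real orientation of $\kr$ extends the unit over $S^{-\bC}\otimes\bC P^2$, and so defines an equivariant map $S^\bC\to\kr/\bS$. Composing with $d$ gives a module map
\[y\colon S^\bC\otimes\tau_{\leq2}\kr\longrightarrow N.\]
We claim that it is an equivalence, which can be checked on underlying spectra. Let $R$ be the free $\E_\infty$-ring on the pointed spectrum $\bS\to\Sigma^\infty\bC P^2[-2]$. Its cotangent complex is $R[2]$. In degrees at most $4$, its mod $2$ homology has a basis consisting of $1$, the $2$-cell and the square of that cell. These classes map to $1,\zeta_1^2,\zeta_1^4$ in
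\[\HH_*(\ku;\F_2)=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3,\dots],\]
which form a basis in degrees at most $5$. Hence the cofibre of $R\to\ku$ is $6$-connective, and so is the relative cotangent complex \cite[Section 7.4.3]{HA}. The transitivity sequence of cotangent complexes proves the claim.

The cyclic group $\pi_2(\ku/\bS)$ contains $\pi_2\ku$ with index $2$. So $d\beta=2y$ up to a unit, where we also write $y$ for the generator of $\pi_2N$.

Next we restrict $d$ to $\ko$. The spectrum $\ko/\bS$ is $4$-connective, so the restriction lifts equivariantly to a map
\[\ko\longrightarrow\ko/\bS\longrightarrow\tau_{\geq4}N=\HH\Z_{(2)}[4].\]
The group $\HH^4(\ko;\F_2)$ is generated by $\Sq^4$ applied to the unit class. Thus $\pi_4(\ko/\bS)$ is cyclic, and it contains $\pi_4\ko$ with index $8$, the order of $\pi_3\bS_{(2)}$. The generator of $\pi_4\ko$ maps to $d(2\beta^2)=8\beta y$, up to a unit. So the second map above is an isomorphism on $\pi_4$. An equivariant map $\ko/\bS\to\HH\F_2[4]$ is determined by its effect on $\pi_4$. The mod $2$ reduction of the composite is therefore $\Sq^4$ of the unit class, with its trivial equivariant structure.

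Now pass to Tate constructions. The class $x\in\pi_4\ko^{\tC}$ is a unit, so it maps to $t^{-4}$ in $\pi_*\HH\F_2^{\tC}=\F_2[t^{\pm1}]$. Since $\Sq(t^{-4})=t^{-4}(1+t^4)^{-1}$, we have $\Sq^4(t^{-4})=1$. Hence $x$ has non-zero image in $\pi_4(\tau_{\geq4}N)^{\tC}$.

This group injects into $\pi_4N^{\tC}$. Indeed, $y$ identifies $N^{\tC}\to(\tau_{\leq2}N)^{\tC}$ with the suspension of $(\tau_{\leq2}\kr)^{\tC}\to\HH\Z^{\tC}$. The latter map is onto on $\pi_4$, because $x$ maps to the generator. So the former is onto on $\pi_5$, and the boundary map vanishes. We conclude that $dx\neq0$ in $\pi_4N^{\tC}$. For $i$ odd it follows that $d(x^i)=ix^{i-1}dx\neq0$.

Finally, $(\mathrm{id},d)$ and $(\mathrm{id},0)$ are two $\E_\infty$-sections of $(\kr\oplus N)^{\tC}\to\kr^{\tC}$. By \eqref{eq:fib}, and Lemma~\ref{lem:EH} for the category of equivariant $\kr$-modules, their difference on units gives a map
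\[\sll\LL(\bC)\longrightarrow\sll(\kr^{\tC})\longrightarrow\sll(N^{\tC})\simeq\tau_{\geq1}(N^{\tC})\]
that induces $d$ on homotopy groups. As a module over $\LL(\bC)$, the spectrum $N^{\tC}$ is a sum of shifts of $\HH\F_2$. We project to a summand that detects $d(x^i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $n=4i$ use Theorem~\ref{thm:sign}. For $n=4i-2$ with $i$ odd, use Theorem~\ref{thmA} and Proposition~\ref{prop:odd}.

Let $n=8j-2$. By Theorem~\ref{thmA}, the second delooping of $\GTop$ has $\Sl\LL(\bC)$ as a factor. As a space this is $\prod_{i\geq1}\KK(\F_2,4i)$, so there is a surgery class that deloops twice. A surgery class that deloops three times would give a class on $\mathrm B\Sl\LL(\bC)$ that is non-zero on $\pi_{8j+1}$. Looping it contradicts Proposition~\ref{prop:even}.
\end{proof}

We close with the piecewise linear case. Let $k\colon\sll\LL(\bC)[-2]\to\HH\F_2[2]$ be the bottom Postnikov section, and let $\mathrm b$ denote the integral Bockstein.

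\begin{Cor}
The Whitney sum spectrum of $\mathrm{G/PL}$ satisfies
\[\mathrm{g/pl}_{(2)}\simeq\bigoplus_{i\geq2}\HH\Z_{(2)}[4i]\ \oplus\ \fib\Big(\mathrm b\,\Sq^2k\colon\sll\LL(\bC)[-2]\longrightarrow\HH\Z_{(2)}[5]\Big).\]
\end{Cor}
\begin{proof}
The spectrum $\mathrm{g/pl}$ is the fibre of the Kirby--Siebenmann class $\gtop\to\HH\F_2[4]$, which is non-zero on $\pi_4$ \cite{KS}. By Theorem~\ref{thmA} this class is $\lambda_1$ or $\lambda_1+\Sq^2k$ modulo $2$. In the first case the first Postnikov invariant of $\mathrm{G/PL}$ would vanish, which by a theorem of Sullivan it does not \cite[Chapter 4]{MM}. The fibre of $\lambda_1+\Sq^2k$ is as displayed.
\end{proof}

\appendix
\section{Waldhausen's splitting and duality}

We need two facts about Waldhausen's functor $A$. The first is that its stabilisation at a point is the sphere spectrum \cite{Waldhausen}:
\[\colim_n\ \cofib\big(A(*)\to A(S^n)\big)[-n]\simeq\bS.\]
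The second is that the unit $\bS\to A(*)$ is an isomorphism on $\pi_i$ for $i\leq2$; see \cite{Rognes}. Waldhausen's retraction of $A(*)$ onto $\bS$ is the map to the stabilisation. We verify that it has the structure used in Proposition~\ref{prop:lift}.

\begin{Prop}\label{prop:wald}
There is a $\mathrm C_2$-equivariant $\E_\infty$-map $\KK(\cU)\to\bS$. Any such map is an equivalence on $2$-truncations.
\end{Prop}
\begin{proof}
For a finite space $X$, let $X\otimes\cU$ be the colimit of the constant diagram on $X$ in $\Catp$. By (L1) this is a monoidal functor of $X$, and the underlying category is that of finite parametrised spectra over $X$. By (L3), $A(X)=\KK(X\otimes\cU)$ is thus a lax monoidal functor with $\mathrm C_2$-action, and $A(*)=\KK(\cU)$.

Let $\mathcal S_*^{\mathrm f}$ denote finite pointed spaces under smash product. Forgetting the base point is lax monoidal, so $A$ becomes a commutative algebra with $\mathrm C_2$-action in $\mathrm{Fun}(\mathcal S^{\mathrm f}_*,\Sp)$ under Day convolution. By the universal property of Day convolution there is a colimit preserving monoidal functor
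\[\partial\colon\mathrm{Fun}(\mathcal S^{\mathrm f}_*,\Sp)\longrightarrow\Sp,\qquad\Sigma^\infty_+\Map_*(X,-)\longmapsto D\Sigma^\infty X.\]
It is given by $\partial F=\colim_n\cofib(F(*)\to F(S^n))[-n]$. Indeed, this formula preserves colimits, and it has the stated values on corepresentable functors by the Freudenthal theorem.

So $\partial A$ is an $\E_\infty$-ring with $\mathrm C_2$-action whose underlying spectrum is $\bS$. Its unit is therefore an equivalence, and is equivariant for the trivial action on $\bS$. Evaluation at $S^0$ is right adjoint to the monoidal unit functor $\Sp\to\mathrm{Fun}(\mathcal S^{\mathrm f}_*,\Sp)$. Applying $\partial$ to the counit gives an equivariant $\E_\infty$-map $A(S^0)\to\partial A$. We precompose it with the map $A(*)\to A(S^0)$ induced by the unit of the multiplicative monoid $S^0$.

Any map as in the statement is a retraction of the unit $\bS\to A(*)$, so it is an isomorphism on $\pi_i$ for $i\leq2$.
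\end{proof}

\end{document}
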